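# Truly sublinear vertex kernels for Clique + Independent Set Deletion and Split Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bathie, Bousquet and Pierron gave a kernel with $O(k/\log k)$ vertices for Clique + Independent Set Deletion, and asked whether $O(k^{1-\varepsilon})$ is possible. We give a deterministic kernel with $O(k^{3/5+\varepsilon})$ vertices. For Split Deletion and Split Completion we improve the best known bound from $O(k)$ to $O(k^{2/3+\varepsilon})$ vertices. No exponent below $1/2$ is possible unless P = NP.

## 1. Introduction

Each problem below takes a graph $G$ and an integer $k$.

- **Clique + IS Deletion:** can one delete at most $k$ edges to obtain a clique plus isolated vertices?
- **Split Deletion:** can one delete at most $k$ edges to obtain a split graph? Equivalently, is there a clique $C$ such that $G-C$ has at most $k$ edges?
- **Split Completion:** can one add at most $k$ edges to obtain a split graph? This is Split Deletion in the complement.

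A *kernel with $f(k)$ vertices* is a deterministic polynomial-time algorithm that maps $(G,k)$ to an equivalent instance $(G',k')$ of the same problem, with $|V(G')|\le f(k)$ and $k'$ bounded by a function of $k$.

### Previous results

For Clique + IS Deletion, a $2k$-vertex kernel is folklore [7]. Bathie, Bousquet and Pierron [1] improved this to $2k/\log k+1$. Their Open Problem 1 asks for $O(k^{1-\varepsilon})$ for some $\varepsilon>0$.

For the split problems, the successive bounds were $O(k^4)$ by Guo [11], $O(k^2)$ by Ghosh et al. [10], $O(k^{3/2})$ by Cao and Ke [5], and $11k+6\sqrt{2k}+4$ in [1].

I know of no later asymptotic improvement of either bound in [1].

### New results

**Theorem 1.** For every fixed $\varepsilon>0$, Clique + IS Deletion has a kernel with $O(k^{3/5+\varepsilon})$ vertices.

**Theorem 2.** For every fixed $\varepsilon>0$, Split Deletion and Split Completion have kernels with $O(k^{2/3+\varepsilon})$ vertices.

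Theorem 1 answers the question of [1]. Like the earlier bounds, these bounds count vertices. Unlike the kernels of [1], ours may increase the parameter: they have $k'=\Theta(|V(G')|^2)$. The definitions in [1] and [7] allow this. Part (b) of the next theorem shows that there is a barrier to avoiding it in Theorem 1.

**Theorem 3.**

(a) Unless P = NP, none of the three problems has a kernel with $o(\sqrt k)$ vertices.

(b) Suppose Clique + IS Deletion has a kernel with $O(k^{1-\varepsilon})$ vertices and $k'\le k$, where $0<\varepsilon<1/2$. Then unsatisfiability of Boolean circuits with $v$ inputs and size $z$ can be certified in nondeterministic time $2^{(1-\varepsilon/4)v}z^{O(1)}$.

The conclusion of (b) would imply NEXP $\not\subseteq$ P/poly, by Williams [17]. It concerns general circuits. The recently announced refutation of ETH is not known to give such savings even for CNF formulas of unbounded width (see [15]).

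### Method

A Clique instance with $N$ vertices can express about $N^2$ clauses of size two. We store the input graph in such clauses, and spend vertices only on a small verifier that reads from this store. The graph-theoretic work is to show that few reads suffice.

## 2. Tools

Let $\mu$ be a size parameter: the number of edges in Section 3, and $k$ in Section 4. The notation $\tilde O$ hides powers of $\log\mu$. We assume $\mu$ exceeds a suitable constant, since otherwise the instances can be solved in polynomial time. A Clique instance $(G,c)$ asks whether $G$ has a clique on $c$ vertices. All constructions in Sections 2–4 take deterministic polynomial time.

A **system** consists of Boolean variables, clauses with at most two literals, and a circuit of fan-in at most two on those variables. A **solution** is an assignment that satisfies the clauses and is accepted by the circuit. The **cost** is the number of variables plus the number of gates. *Clauses are not charged.*

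**Lemma 4.**

(a) A system of cost $s$ can be turned into a Clique instance with $O(s)$ vertices that is positive exactly when the system has a solution.

(b) A Clique instance with $N$ vertices can be turned into an equivalent instance of either deletion problem with $N'=O(N)$ vertices and parameter $\Theta(N'^2)$.

*Proof.* (a) For each variable, create a class of two vertices, one for each value. For each gate, create a class with one vertex for each assignment to its inputs and output that is consistent with the gate. For the output gate, keep only assignments with output 1.

Join two vertices of different classes if their partial assignments agree and together falsify no clause. The cliques meeting every class correspond exactly to the solutions.

(b) We may assume $3\le c\le N$; otherwise solve the instance and replace it by a fixed one. Add a disjoint $K_{N,N}$, obtaining a graph $G_0$ on $n=3N$ vertices with the same answer. For Clique + IS Deletion, output $(G_0,|E(G_0)|-\binom c2)$.

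For Split Deletion, let $D=2n+1$. Add $D$ pairwise nonadjacent vertices, and join each old vertex to enough of them to make its degree $D$. Call the result $G_1$. Each new vertex has degree at most $n$, and a clique contains at most one of them. So a clique with $j$ old vertices touches between $f(j)$ and $f(j)+n$ edges, where $f(j)=jD-\binom j2$.

Since $f(j+1)-f(j)>n$ for $j\le n$, the clique touches at least $f(c)$ edges exactly when $j\ge c$. Output $(G_1,|E(G_1)|-f(c))$. The parameter is at least $nD/2-nD/3$. ∎

**Lists.** A *record* has $O(\log\mu)$ bits. A *list* is an array of slots, each holding a record or a blank. Using sorting networks [3] and linear scans, a circuit of size $\tilde O(\ell)$ can do each of the following on lists of total length $\ell$:

- remove duplicates;
- test which records of one list occur in another;
- attach to each record the data stored under its key in another list;
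- count or sum over records that share a key.

Fixed lists can be hard-wired at the same cost, and arithmetic on one record costs $\tilde O(1)$. We use these operations without further comment.

The next lemma uses the two-sided indexing that Dell and Marx [8] used for kernel *lower* bounds.

**Lemma 5 (choice).** Let $x,y$ be disjoint tuples of at most $s$ variables each. Let $\Phi_1,\dots,\Phi_t$ be sets of clauses, each clause having one literal of $x$ and one of $y$. There is a system of cost $O(s\sqrt t)$ whose solutions, restricted to $(x,y)$, are exactly the assignments satisfying at least one $\Phi_i$.

*Proof.* Repeating formulas if necessary, index them as $\Phi_{ij}$ with $1\le i,j\le\lceil\sqrt t\rceil$. Add variables $a_i$ and $b_j$. Add also $a_{i,\lambda}$ for each literal $\lambda$ of $x$, and $b_{j,\nu}$ for each literal $\nu$ of $y$. The circuit checks that some $a_i$ and some $b_j$ are true, and that
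$$a_{i,\lambda}=a_i\wedge\neg\lambda,\qquad b_{j,\nu}=b_j\wedge\neg\nu .$$
For each clause $\lambda\vee\nu$ of $\Phi_{ij}$, add the clause $\neg a_{i,\lambda}\vee\neg b_{j,\nu}$. These clauses say exactly that $a_i\wedge b_j$ implies $\Phi_{ij}$. ∎

We need the following theorem of Guruswami, Umans and Vadhan [12].

> Fix $\gamma>0$. For all $2\le q\le P$ one can construct in polynomial time a bipartite graph with $P$ left vertices, left degree $D$ with $2\le D\le O(\log P)^{O(1)}$, and at most $D^2q^{1+\gamma}$ right vertices, in which any $j\le q$ left vertices have at least $Dj/2$ neighbours.

By Hall's theorem, any set of at most $q$ left vertices can be matched to distinct right vertices. We use this as a batch code, following Ishai et al. [14].

**Lemma 6 (retrieval).** Fix $\gamma>0$ and let $2\le q,d\le\mu$. Let $T$ be a table of $O(\mu)$ records, partitioned into groups of at most $d$ records. There is a system of cost
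$$\tilde O\big(q^{\gamma}(\sqrt{q\mu}+qd)\big)$$
containing a list $\mathsf{Out}$ such that:

1. in every solution, all records of $\mathsf{Out}$ belong to $T$;
2. for any set of at most $q$ groups, some solution has all their records in $\mathsf{Out}$.

*Proof.* Merge groups greedily into *pages* of at most $2d$ records, all but one having at least $d$ records. Add $q$ empty pages. The number $P$ of pages satisfies $P\ge q$ and $Pd=O(\mu+qd)$.

Take the expander above with the pages on the left. Call its $\beta$ non-isolated right vertices *buckets*. If bucket $j$ has $P_j$ adjacent pages, then $\sum_jP_j\le DP$.

Divide the pages of bucket $j$ into at most $\sqrt{P_jd}+1$ *rows*, each of at most $\lceil\sqrt{P_j/d}\rceil$ pages. Give the bucket a buffer of $2d\lceil\sqrt{P_j/d}\rceil$ slots and one variable per row. A true row variable forces the buffer to equal that row, padded with blanks. This takes one clause per buffer bit. The circuit checks that every bucket has a true row variable.

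Let $\mathsf{Out}$ be the concatenation of the buffers. Property 1 is immediate. For property 2, match the required pages to distinct buckets, and in each of these select the row containing the matched page. In the other buckets select any row.

By Cauchy–Schwarz, the cost is
$$\tilde O\Big(\sum_j(\sqrt{P_jd}+d)\Big)\le\tilde O\big(\sqrt{\beta DPd}+\beta d\big).$$
Since $\beta=\tilde O(q^{1+\gamma})$, the claimed bound follows. ∎

## 3. Clique + IS Deletion

**Lemma 7.** Given an instance $(G,k)$ of Clique + IS Deletion and an integer $\tau\ge1$, one can compute an equivalent Clique instance, on at most $|V(G)|$ vertices, that has at most $4k/\tau$ vertices or at most $k+\tau^2/2$ edges.

*Proof.* A decided instance is represented by the empty graph with target 0 or 1. If $|E(G)|\le k$, the answer is yes. Otherwise let $c$ be the least positive integer with $\binom c2\ge|E(G)|-k$. The instance is equivalent to the Clique instance $(G,c)$. If $c\le\tau$, then $|E(G)|\le k+\tau^2/2$.

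If $c>\tau$, repeatedly delete vertices of degree less than $c-1$. If nothing remains, the answer is no. Otherwise the number $n\ge c$ of remaining vertices satisfies $n(c-1)/2\le k+\binom c2$, so $n-c\le2k/\tau$.

We must decide whether the complement has a vertex cover of size $n-c$. The Nemhauser–Trotter kernel [16] reduces this to a Vertex Cover instance with at most $2(n-c)$ vertices. Complement it again. ∎

With $\tau=\lceil\sqrt k\rceil$, Lemma 7 gives $O(\sqrt k)$ vertices or $O(k)$ edges. By Lemma 4(b), Theorem 1 therefore follows from the next statement.

**Proposition 8.** For every fixed $\varepsilon>0$, a Clique instance $(G,c)$ with $m$ edges can be turned into an equivalent Clique instance with $O(m^{3/5+\varepsilon})$ vertices.

Assume $c\ge3$ and delete isolated vertices, so that $V=\{1,\dots,n\}$ with $n\le2m$. Put
$$d=\lceil m^{2/5}\rceil,\qquad q=\lceil m^{1/5}\rceil,\qquad r=\lceil1/\varepsilon\rceil .$$
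Call $v$ *light* if $|N[v]|\le d$, and *heavy* otherwise. There are at most $2m/d$ heavy vertices. If $c>d$, no light vertex lies in a $c$-clique, and we output the subgraph induced by the heavy vertices. So assume $c\le d$.

If a clique has at most $q$ light vertices, Lemma 6 can retrieve all their neighbourhoods. The next lemma handles the other cliques.

**Lemma 9 (blocks).** One can compute $t=\tilde O(m/(qd))$ sets, called *blocks*, each of at most $2d$ light vertices, with the following property. Every clique consisting of at least $q$ light vertices is covered by at most $h=\lfloor d^{1/r}\ln d\rfloor+1$ blocks.

*Proof.* For light $v$, let $\Lambda(v)$ be the set of light vertices in $N[v]$. Give $v$ the weight $|\Lambda(v)|\le d$. The total weight is at most $2m+n\le4m$.

Let $\mathcal F$ consist of all sets $\Lambda(u_0)\cap\dots\cap\Lambda(u_r)$ of size at least $q$, where the $u_i$ are light and need not be distinct. Then $|\mathcal F|\le n^{r+1}$.

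We greedily build a set $S$ meeting every member of $\mathcal F$. Each member has at least $q$ elements. So, by averaging, some vertex $v$ meets at least a $q|\Lambda(v)|/(4m)$ fraction of the members not yet met. Add it to $S$ and repeat. When $S$ has weight $W$, at most $|\mathcal F|e^{-qW/(4m)}$ members remain. Hence, at the end,
$$\sum_{v\in S}|\Lambda(v)|\le\frac{4m}{q}(r+1)\ln n+d=\tilde O(m/q).$$
Group the sets $\Lambda(v)$, $v\in S$, so that every group has total size at most $2d$ and all but one have total size at least $d$. The blocks are the unions of the groups. There are $\tilde O(m/(qd))$ of them.

Let $B$ be a clique of at least $q$ light vertices. Take any nonempty $B'\subseteq B$ and fix $u_0\in B'$. For every $(u_1,\dots,u_r)\in(B')^r$, the set $\bigcap_{i=0}^r\Lambda(u_i)$ contains $B$. It therefore belongs to $\mathcal F$ and contains some $v\in S$. This $v$ lies in $\Lambda(u_0)$, and $u_1,\dots,u_r\in\Lambda(v)$. Counting tuples gives
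$$|B'|^r\le\sum_{v\in S\cap\Lambda(u_0)}|\Lambda(v)\cap B'|^r .$$
The sum has at most $d$ terms. So some $\Lambda(v)$ with $v\in S$, and hence some block, contains at least a $d^{-1/r}$ fraction of $B'$.

Apply this repeatedly to the uncovered part of $B$. Since $|B|\le d$, after $h$ steps at most $d\exp(-hd^{-1/r})<1$ vertices remain. ∎

We describe neighbourhoods by a deterministic Bloom filter [4].

**Lemma 10.** One can compute a set $\Pi$ of $O(\log m)$ primes, each $\tilde O(d)$, such that for every light $u$ and every $v\in V$,
$$v\in N[u]\iff (v\bmod p)\in(N[u]\bmod p)\ \text{ for all }p\in\Pi .$$

*Proof.* Consider the first $2d\lceil\log_2n\rceil$ primes; each is $\tilde O(d)$. If $u$ is light and $v\notin N[u]$, then $\prod_{x\in N[u]}|v-x|$ is a positive integer at most $n^d$. It has at most $d\log_2n$ prime divisors, so at least half of our primes separate $v$ from $N[u]$.

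Thus some prime separates at least half of any collection of such pairs $(u,v)$. Choosing greedily, $O(\log n)$ primes separate them all. ∎

*Proof of Proposition 8.* We build a system containing a list $C$ of $c$ vertices. The circuit checks that they are distinct elements of $V$. It also checks that every vertex of $C$ is *certified* in one of the following three ways.

**Heavy vertices.** Each heavy $v$ has a variable $z_v$. For distinct nonadjacent heavy $u,v$, add the clause $\neg z_u\vee\neg z_v$. A heavy vertex $v$ is certified if $z_v=1$.

**Retrieved vertices.** Apply Lemma 6, with $\gamma=\varepsilon$, to the table
$$\{(u,v):u\text{ light},\ v\in N[u]\},$$
grouped by $u$. Add a list $Y$ with $q$ slots. The circuit checks that each of the at most $qd$ pairs in $Y\times C$ occurs in $\mathsf{Out}$. The vertices of $Y$ are certified.

**Vertices in blocks.** Add variables $y_{p,\rho}$ for $p\in\Pi$ and $0\le\rho<p$. The circuit checks that $y_{p,\,v\bmod p}=1$ for all $v\in C$ and $p\in\Pi$.

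If there are any blocks, add $h$ copies of the following gadget, all sharing the variables $y$. The gadget has bits $x_1,\dots,x_{2d}$ and registers $u_1,\dots,u_{2d}$, each able to hold a vertex. Write each block as $(v_1,\dots,v_{2d})$, with repetitions if needed. The formula of this block says, for every $i$,
$$x_i\Rightarrow(u_i=v_i),\qquad x_i\Rightarrow\neg y_{p,\rho}\quad\text{whenever }\rho\notin(N[v_i]\bmod p).$$
The first implication is one clause per register bit. Apply Lemma 5 to the tuples $x$ and $(u,y)$ to require that the formula of some block holds. This costs $\tilde O(d\sqrt t)=\tilde O(\sqrt{md/q})$. The vertex in register $u_i$ is certified if $x_i=1$.

*Soundness.* Consider a solution. If $u\in Y$, then $C\subseteq N[u]$ by Lemma 6. If $u$ is certified by a block gadget, then $(v\bmod p)\in(N[u]\bmod p)$ for all $v\in C$ and $p\in\Pi$, so $C\subseteq N[u]$ by Lemma 10. All other vertices of $C$ are heavy and have $z_v=1$, so they are pairwise adjacent. Hence $C$ is a clique.

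*Completeness.* Let $C$ be a $c$-clique and $B$ its set of light vertices. Set $z_v=1$ exactly for the heavy vertices of $C$. Set $y_{p,\rho}=1$ exactly when $\rho\in(C\bmod p)$.

If $|B|\le q$, take $Y=B$, retrieve the groups of these vertices, and set every $x_i$ to 0.

Otherwise take $Y=\emptyset$ and assign to the $h$ gadgets blocks that cover $B$. In each gadget put $u_i=v_i$, and set $x_i=1$ exactly when $v_i\in B$. The block formulas hold because $C\subseteq N[v]$ for all $v\in B$.

*Cost.* The total is
$$\tilde O\Big(\frac md+q^{\varepsilon}\big(\sqrt{qm}+qd\big)+d^{1/r}\sqrt{md/q}\Big).$$
Each of $m/d$, $\sqrt{qm}$, $qd$ and $\sqrt{md/q}$ is $O(m^{3/5})$. Both $q^\varepsilon$ and $d^{1/r}$ are $O(m^{2\varepsilon/5})$. So the cost is $O(m^{3/5+\varepsilon})$, and Lemma 4(a) applies. This proves Proposition 8 and Theorem 1. ∎

## 4. Split Deletion

By complementation, it suffices to prove Theorem 2 for Split Deletion. First apply the linear kernel of [1], which does not increase the parameter. We may then assume that $G=(V,E)$ has $O(k)$ vertices. We write $e(S)$ for the number of edges inside $S$, and $e(S,S')$ for the number between disjoint sets $S$ and $S'$.

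### 4.1 A reference partition

We start from the degree partition of Hammer and Simeone [13]. Order the vertices $v_1,v_2,\dots$ by nonincreasing degree, and put
$$\kappa=\max\{i:\deg v_i\ge i-1\},\qquad K=\{v_1,\dots,v_\kappa\},\qquad I=V\setminus K.$$
Degrees are at least $\kappa-1$ in $K$ and at most $\kappa-1$ in $I$. In particular, every clique has at most $\kappa$ vertices. Define $w(v)=|\deg v-\kappa+1|$, and extend $w$ additively to sets.

For $C\subseteq V$, let $g(C)$ be the number of non-edges inside $C$ plus $e(V\setminus C)$. Then
$$g(C)=|E|-\sum_{v\in C}\deg v+\binom{|C|}2 .$$
Write $A=K\setminus C$, $B=C\cap I$ and $\delta=\kappa-|C|=|A|-|B|$. Substituting gives
$$g(C)=g(K)+w(A)+w(B)+\frac{\delta(\delta-1)}2. \tag{1}$$

Call a clique $C$ *feasible* if $g(C)\le k$. The instance is positive exactly when a feasible clique exists. By (1), we may reject unless $g(K)\le k$.

For feasible $C$ we have $w(A)\le k$. The set $A$ contains at most $k$ edges and at most $k$ non-edges, so
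$$|A|\le a:=2\sqrt k+1 .$$
For $u\in I$ let $A_u=K\setminus N(u)$. If $u\in B$, then $A_u\subseteq A$. So every feasible clique has $B\subseteq J$, where
$$J=\{u\in I:\ |A_u|\le a,\ w(A_u)\le k\}.$$

### 4.2 A sparse description

Let $K_0$ be the set of vertices of $K$ with fewer than $|J|/2$ neighbours in $J$, and let $K_1=K\setminus K_0$. Define a graph $R$ on $K\cup J$ whose edges are:

- the *edges* of $G$ inside $J$ or between $J$ and $K_0$;
- the *non-edges* of $G$ inside $K$ or between $J$ and $K_1$.

**Lemma 11.** $|K_0|\le2a$ and $|E(R)|\le7k$.

*Proof.* At most $g(K)\le k$ edges of $R$ lie inside $K$ or inside $J$. If $J=\emptyset$, we are done. Otherwise
$$|K_0|\,|J|/2\le\sum_{u\in J}|A_u|\le a|J|,$$
which gives the first bound.

A vertex $v\in K$ has $w(v)$ more neighbours in $I$ than it has non-neighbours in $K\setminus\{v\}$. Hence $e(A_u,J)\le w(A_u)+2k\le3k$ for $u\in J$. Writing $j_v=|N(v)\cap J|$, we get
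$$\sum_{v\in K}j_v(|J|-j_v)=\sum_{u\in J}e(A_u,J)\le3k|J| .$$
The number of $R$-edges from $v$ to $J$ is $\min(j_v,|J|-j_v)\le2j_v(|J|-j_v)/|J|$. These numbers sum to at most $6k$. ∎

Put $d=\lceil k^{1/3}\rceil$, and let $H$ be the set of vertices of $R$-degree at least $d$. Then $|H|\le14k/d$.

### 4.3 Few other vertices change sides

The next step adapts crown reduction [6] to the quadratic term in (1).

For $v\in K$ put $b(v)=1+\lceil w(v)/d\rceil$. Compute a vertex cover $Z\subseteq K$ of the non-edges inside $K$ whose $b$-weight is at most twice the minimum [2]. For feasible $C$, the set $A$ is such a cover, and $b(A)\le2a+k/d$. So we may reject unless $b(Z)\le4a+2k/d$.

Let $P=Z\cup(H\cap J)$, with $b=1$ on $H\cap J$. Let $Q=K\setminus Z$, which is a clique. Consider the bipartite graph formed by the non-edges of $G$ between $P$ and $Q$. In it, compute a maximum matching in which each $v\in P$ may be used $b(v)$ times and each vertex of $Q$ once. Let $U$ be the set of unmatched vertices of $Q$. Then
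$$|K\setminus U|\le|Z|+b(P)=O(k^{2/3}).$$

**Lemma 12.** Suppose the instance is positive, and let $C$ be a clique minimizing $g$. Then $|B\setminus H|\le d$ and $|A\cap U|\le3d+1$.

*Proof.* If some $u$ lies in $B\setminus H$, then $B\subseteq N_R[u]$, so $|B|\le d$. This proves the first bound.

Let $P^*\subseteq P$ and $Q^*\subseteq Q$ be the vertices reachable from $U$ by alternating paths. These paths go from $Q$ to $P$ along unmatched pairs and back along matched pairs. We have $U\subseteq Q^*$, and every non-neighbour in $P$ of a vertex of $Q^*$ lies in $P^*$. Since the matching is maximum, each $v\in P^*$ has exactly $b(v)$ partners, all in $Q^*$.

Put
$$D=(C\cap P^*)\cup(B\setminus H),\qquad F=Q^*\setminus C,\qquad C'=(C\setminus D)\cup F .$$
The set $C\setminus D$ lies in $Q\cup(P\setminus P^*)$, and each vertex of $Q^*$ is adjacent to all other vertices of $Q\cup(P\setminus P^*)$. So $C'$ is a clique.

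A partner of a vertex of $C\cap P^*$ cannot lie in $C$, so it lies in $F$. These partners are distinct, and none lies in $A\cap U\subseteq F$. Let $W=w(D\cap K)$. Since $D\cap K=C\cap P^*\cap Z$,
$$|F|\ge b(C\cap P^*)+|A\cap U|\ge|C\cap P^*|+W/d+|A\cap U| .$$

Suppose $|A\cap U|\ge3d+2$. Then $\Delta:=|C'|-|C|\ge W/d+2d+2$, and so $\binom\Delta2>\Delta d>W$.

Now compare $C'$ with $C$ in (1). The weight terms increase by at most $W$. Since $C'$ is a clique, $\delta'=\kappa-|C'|\ge0$. The last term therefore decreases by
$$\binom{\delta'+\Delta}2-\binom{\delta'}2\ge\binom\Delta2 .$$
Thus $g(C')<g(C)$, a contradiction. ∎

### 4.4 The system

Put
$$X=H\cup K_0\cup(K\setminus U),\qquad L=K\setminus X,\qquad q=4d+1 .$$
Then $|X|=O(k^{2/3})$, and $L\subseteq Q\cap K_1$ is a clique. By Lemma 12, an optimal clique of a positive instance satisfies $|(A\cup B)\setminus X|\le q$.

Build a table with one group for each $u\in(K\cup J)\setminus X$. The group contains:

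- a header giving $u$, whether $u\in L$ or $u\in J$, and the numbers $w(u)$, $\deg_R u$ and $|N_R(u)\cap L|$;
- an edge record $(u,v)$ for each $v\in N_R(u)$.

The table has $O(k)$ records, in groups of size at most $d$. Apply Lemma 6 with $\gamma=\varepsilon$. For each $v\in X$, hard-wire $w(v)$, $|N_R(v)\cap L|$, and which of $K_0,K_1,J$ contains $v$.

The system has a variable $z_v$ for each $v\in X$, and a list $Y$ of at most $q$ distinct vertices. For each $u\in Y$, the circuit checks that $\mathsf{Out}$ contains the header of $u$ and $\deg_Ru$ distinct edge records $(u,\cdot)$. This forces $Y\subseteq(K\cup J)\setminus X$, and it gives the circuit the exact set $N_R(u)$ for every $u\in Y$.

The variables describe the sets
$$C_0=\{v\in X:z_v=1\}\cup(Y\cap J),\qquad C=C_0\cup(L\setminus Y).$$
The circuit does not list $C$. It does have $C_0$, $A$ and $B$ as lists of length $O(k^{2/3})$. We impose four conditions.

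1. For distinct nonadjacent $u,v\in X$, add the clause $\neg z_u\vee\neg z_v$.

2. For each $u\in Y\cap J$, check that $N_R(u)$ avoids $C_0\cap K_1$ and contains exactly $|C_0\setminus K_1|-1$ vertices of $C_0\setminus K_1$. By the definition of $R$, this says that $u$ is adjacent in $G$ to every other vertex of $C_0$.

3. For each $v\in C_0$, check that the number of distinct retrieved records $(u,v)$ with $u\in Y\cap L$ equals $|N_R(v)\cap L|$. Since $L\subseteq K_1$, the set $N_R(v)\cap L$ consists of the non-neighbours of $v$ in $L$. So this says that $v$ is adjacent to all of $L\setminus Y$.

4. Check that $g(C)\le k$, using (1).

Since $L$ is a clique, conditions 1–3 hold exactly when $C$ is a clique. Thus every solution describes a feasible clique. Conversely, an optimal clique of a positive instance gives a solution with $Y=(A\cup B)\setminus X$.

The checks use a constant number of list operations on $\mathsf{Out}$ and on lists of length $O(k^{2/3})$. The total cost is therefore
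$$\tilde O\big(k^{2/3}+q^\varepsilon(\sqrt{qk}+qd)\big)=O(k^{2/3+\varepsilon}).$$
Lemma 4 completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

**(a)** In an instance with $n$ vertices we may assume $k\le n^2$. A kernel with $o(\sqrt k)$ vertices therefore at least halves $n$ whenever $n$ exceeds a constant. Iterating it solves the problem in polynomial time. The three problems are NP-hard by Lemma 4(b).

**(b)** We use collisions of the kernel to prune a search tree, in the spirit of Fortune [9].

*The kernel has few outputs.* Fix a large $m$, and consider a Clique instance $(G,c)$ with $c\ge2$ and $\binom c2\le|E(G)|\le m$. Apply the assumed kernel to $(G,|E(G)|-\binom c2)$. Then apply Lemma 7 with $\tau=\lceil\sqrt m/\log^{1/4}m\rceil$. Number the $N$ vertices of the result consecutively, and cap its target at $N+1$. Call this equivalent instance $\phi(G,c)$.

Because $k'\le m$, it has either $O(\sqrt m\log^{1/4}m)$ vertices, or $O(m^{1-\varepsilon})$ vertices and at most $(1+o(1))m$ edges. Using $\sum_{i\le j}\binom Mi\le(eM/j)^j$, the number of possible values of $\phi$ is at most
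$$m^{(1-2\varepsilon+o(1))m}. \tag{2}$$

*Encoding sets of partial assignments.* We may assume that $z$, which counts inputs and gates, is large. Put
$$\ell=\lceil(6/\varepsilon)\log_2z\rceil,\qquad n=2^\ell,\qquad s=\lceil n^{1+\varepsilon/2}\rceil .$$
Take a circuit of size at most $z$ with at least $2\ell$ inputs. Build its graph as in Lemma 4(a), with $c\le z$ classes. Add two further classes of $n$ vertices each, representing the assignments to the first $\ell$ inputs and to the next $\ell$ inputs. Join each new vertex to the old vertices that agree with it.

For $S\subseteq\{0,1\}^{2\ell}$ with $|S|=s$, obtain $G_S$ by using $S$ as the edge set between the two new classes. Then $G_S$ has a $(c+2)$-clique exactly when some prefix in $S$ extends to a satisfying assignment.

All the graphs $G_S$ have the same number $m=s+O(nz+z^2)=(1+o(1))s$ of edges. By (2), $\phi(G_S,c+2)$ takes fewer than $s^{(1-3\varepsilon/2)s}$ values.

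*Pruning.* Start with $\mathcal U=\{0,1\}^{2\ell}$. While $|\mathcal U|\ge s^{2-3\varepsilon/2}$, we have
$$\binom{|\mathcal U|}s\ge(|\mathcal U|/s)^s\ge s^{(1-3\varepsilon/2)s}.$$
So two distinct $s$-subsets $S,S'$ of $\mathcal U$ have the same image under $\phi$. Guess them, verify the equality, and delete from $\mathcal U$ one element of $S\setminus S'$.

If the deleted prefix extends to a satisfying assignment, then so does some prefix in $S'$, and $S'$ is still contained in $\mathcal U$. Thus pruning preserves the existence of an extendable prefix. It takes nondeterministic time $z^{O(1)}$ and ends with
$$|\mathcal U|<s^{2-3\varepsilon/2}\le n^{2-\varepsilon/2}.$$

Substitute each surviving prefix into the circuit and recurse, keeping the same $z$ and $\ell$. When fewer than $2\ell$ inputs remain, use exhaustive search. Accept if every leaf is unsatisfiable. The recursion tree has depth at most $v/(2\ell)$, and so it has at most
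$$\big(n^{2-\varepsilon/2}\big)^{v/(2\ell)}=2^{(1-\varepsilon/4)v}$$
leaves. Each node takes time $z^{O(1)}$. ∎

Assuming P ≠ NP, the optimal exponent for the number of vertices thus lies in $[1/2,\,3/5]$ for Clique + IS Deletion and in $[1/2,\,2/3]$ for the split problems. Its exact value remains open.
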